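\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Ss}{\operatorname{SS}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Lipschitz involutivity and propagation\\ for truncated microsupports}
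\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the weak involutivity of the truncated microsupport $\Ss_k(F)$ to
Lipschitz functions and to unbounded complexes, and deduce that $\Ss_k(F)$ is
involutive in the sense of Kashiwara and Schapira on a dense $G_\delta$ subset.
When $F$ is bounded below, its normal cone contains a Lagrangian plane at every
point. We also prove propagation along bicharacteristics, with an optimal loss
in the degree $k$.
\end{abstract}

\section{Introduction}

Kashiwara and Schapira proved that the microsupport of a complex of sheaves $F$
on a manifold $X$ is involutive \cite[Theorem 6.5.4]{KS}, and Guillermou and
Viterbo \cite{GV} strengthened this to $\gamma$-coisotropy. The truncated
microsupport $\Ss_k(F)$ of \cite{KMS1} need not have either property. Kashiwara,
Monteiro Fernandes and Schapira \cite{KMS2}, relying on a theorem of Bony,
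showed that for bounded $F$ the Poisson bracket of two $C^1$-functions vanishing
on $\Ss_k(F)$ vanishes there too. Later work has dealt with functorial properties
\cite{MM} and with the comparison of these notions of involutivity \cite{V}; we
know of no improvement of the theorem itself.

Let $n=\dim X$, let $F$ be any complex of sheaves, bounded or not, and let
$\Lambda=\Ss_k(F)$. We prove the following results.
\begin{enumerate}
\item Weak involutivity holds for Lipschitz functions, with Clarke's generalized
differentials (Theorem \ref{th:main}). Consequently the normal cone
$C_p(\Lambda,\Lambda)$ contains its symplectic orthogonal for every
$p\in\Lambda$, and $\Lambda$ is involutive in the full sense of \cite{KS} on a
dense $G_\delta$ subset. The exceptional points may be dense as well.
\item If $F$ is bounded below, $C_p(\Lambda,\Lambda)$ contains a Lagrangian plane
for every $p\in\Lambda$ (Theorem \ref{th:main}).
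\item If a $C^{1,1}$-function vanishes on $\Lambda$, its bicharacteristic through
$p$ stays in $\Lambda$ for small times, for all $p$ in an explicit dense subset of
$\Lambda$ and for all $p\in\Ss_{k-n}(F)$ (Theorem \ref{th:prop}).
\end{enumerate}
The loss of $n$ degrees in (iii) is optimal in every dimension. One might hope
that $\Ss_k(F)$ is involutive at all points of $\Ss_{k-N}(F)$, for some $N$
depending on $n$. We disprove this for $n=3$, and the same example shows that
no finite loss suffices in (iii) for $C^{1,\alpha}$-functions with $\alpha<1$.
We do not know whether (ii) holds for all unbounded complexes.

For (ii) we keep the reduction to closed subsets of \cite{KMS2} and replace Bony's
theorem with Alexandrov's. This reduction needs a lowest degree. When there is
none, and for (iii), we deform test functions instead. Here we borrow the lenses
of \cite{GV}, the translation morphisms of Tamarkin \cite{T} and the discrete
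action of Chaperon \cite{Cha}.

\section{Notations and review}

Let $X$ be a real analytic manifold of dimension $n\ge1$, let
$\pi\colon T^*X\to X$ be the projection and let $\kk$ be a field. Our
conventions for sheaves are those of \cite{KS}, but we work in the unbounded
derived category $D(\kk_X)$. The microlocal cut-off lemma and the bound for the
microsupport of an inverse image by a projection
\cite[Propositions 5.2.3 and 5.4.5]{KS} remain valid there; see \cite{RS} and
\cite[Parts 1 and 3]{G}.

For $Z$ locally closed, $H^j_Z(X;F)=\Ext^j(\kk_Z,F)$. If a sheaf $A$ is the
inductive limit of a sequence of sheaves $A_\nu$, there is the functorial Milnor
exact sequence
\begin{equation}\label{eq:milnor}
0\to{\varprojlim}^1\Ext^{j-1}(A_\nu,F)\to\Ext^j(A,F)\to
\varprojlim\Ext^j(A_\nu,F)\to0 .
\end{equation}

\begin{definition}
Let $F\in D(\kk_X)$ and let $\phi$ be a $C^1$-function near $x$ with $\phi(x)=0$.
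We say that $\phi$ \emph{detects} the point $d\phi(x)\in T^*X$ \emph{in degree}
$j$ if $H^j_{\{\phi\ge0\}}(F)_x\ne0$. The set $\Ss_k(F)$ is the closure of the set
of points detected in some degree $j\le k$.
\end{definition}
For bounded $F$ this is the definition of \cite{KMS1,KMS2}.

The Hamiltonian isomorphism is given by $H(d\xi_i)=\partial/\partial x_i$ and
$H(dx_i)=-\partial/\partial\xi_i$. We write $H_f=H(df)$ and
$\{\alpha,\beta\}=\langle H(\alpha),\beta\rangle$. For $C\subset T_pT^*X$, let
$C^\perp$ be the set of vectors $H(\theta)$ with $\theta|_C=0$.

Let $\Lambda\subset T^*X$ be closed and $p\in\Lambda$. The normal cone
$C_p(\Lambda,\Lambda)$ consists of the limits, in a chart, of
$a_\nu(q_\nu-q'_\nu)$, where $a_\nu\ge0$ and $q_\nu,q'_\nu\in\Lambda$ tend to $p$.
The union of these cones is closed in $TT^*X$. Requiring $q'_\nu=p$ gives the
smaller cone $C_p(\Lambda)$. By \cite[Definition 6.5.1]{KS}, $\Lambda$ is
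\emph{involutive} at $p$ if $C_p(\Lambda,\Lambda)^\perp\subset C_p(\Lambda)$.

If $f$ is Lipschitz near $p$, its generalized differential $\partial f(p)$ is the
convex hull of the limits of $df(q)$, as $q$ tends to $p$ through points of
differentiability. By \cite[Proposition 2.1.2 and Theorem 2.5.1]{Cl}, it is
compact and consists of the linear forms dominated by the sublinear function
\[
f^\circ(p;v)=\limsup_{q\to p,\ t\downarrow0}\bigl(f(q+tv)-f(q)\bigr)/t .
\]

\begin{definition}
The set $\Lambda$ is \emph{Lipschitz involutive} at $p$ if, for any two Lipschitz
functions $f$, $g$ defined near $p$ and vanishing on $\Lambda$, there are
$\alpha\in\partial f(p)$ and $\beta\in\partial g(p)$ with $\{\alpha,\beta\}=0$.
\end{definition}
When $f$ and $g$ are $C^1$, the conclusion reads $\{f,g\}(p)=0$.

\section{Normal cones}

Let $S\subset X$ be closed. Its $0$-conormal cone $N^*_0(S)$ is the closure of the
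set of covectors $d\phi(x)$ such that $x\in S$ and $\phi|_S$ has a local minimum at
$x$. By \cite[Proposition 3.1]{KMS2}, functions of class $C^1$ and of class $C^2$
give the same closure. The next statement is related to the rectifiability of
normal bundles of closed sets \cite{HLW}, and its proof uses a localized Minty
parametrization, as in \cite{DIL}.

\begin{proposition}\label{pr:alex}
The points $q$ such that $C_q(N^*_0(S))$ contains a Lagrangian plane are dense in
$N^*_0(S)$.
\end{proposition}

\begin{proof}
It suffices to approximate a point $(0;\xi_0)\in T^*\R^n$ given by a
$C^2$-function. Let $S_0$ be the intersection of $S$ with a small closed ball
centered at $0$. For $K$ large, $0$ is the only minimum point of
$\chi(x)=\langle x,\xi_0\rangle+K|x|^2/2$ on $S_0$. Consider the convex function
\[
h(v)=\max_{x\in S_0}\bigl(\langle x,v\rangle-\chi(x)\bigr)
\]
and choose a maximum point $x(v)$ for each $v$. It is a subgradient of $h$ at $v$,
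and it tends to $0$ with $v$. Hence $q(v)=(x(v);\xi_0+Kx(v)-v)$ belongs to
$N_0^*(S)$ for small $v$, and tends to $(0;\xi_0)$.

By Alexandrov's theorem \cite[Theorem 14.25]{Vil}, for almost every $v$ there is a
symmetric matrix $A$ such that $x(v+w)=x(v)+Aw+o(|w|)$. For such $v$, the cone
$C_{q(v)}(N_0^*(S))$ contains the image of $w\mapsto(Aw,KAw-w)$. This map is
injective, and its image is isotropic because $A$ is symmetric.
\end{proof}

\begin{proposition}\label{pr:cones}
Let $\Lambda\subset T^*X$ be closed and let $p\in\Lambda$.
\begin{enumerate}
\item If $C_p(\Lambda,\Lambda)$ contains a Lagrangian plane, then $\Lambda$ is
Lipschitz involutive at $p$.
\item If $\Lambda$ is Lipschitz involutive at $p$, then
$C_p(\Lambda,\Lambda)^\perp\subset C_p(\Lambda,\Lambda)$.
\item {\rm(Choquet \cite{Cho})} One has $C_q(\Lambda,\Lambda)=C_q(\Lambda)$ for all
$q$ in a dense $G_\delta$ subset of $\Lambda$.
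\end{enumerate}
\end{proposition}

\begin{proof}
We work in $T^*\R^n$ with its Euclidean structure.

(i) Let $\lambda$ be the plane. If $f$ is Lipschitz and vanishes on $\Lambda$, then
$f^\circ(p;\cdot)\ge0$ on $C_p(\Lambda,\Lambda)$, hence on $\lambda$. By the
Hahn--Banach theorem, some $\alpha\in\partial f(p)$ vanishes on $\lambda$. Two
covectors vanishing on $\lambda$ have zero bracket.

(ii) Suppose that $|\theta|=1$, that $\theta$ vanishes on $C_p(\Lambda,\Lambda)$ and
that $v=H(\theta)\notin C_p(\Lambda,\Lambda)$. Let $\varpi$ be the orthogonal
projection with kernel $\R v$. There is $L$ such that
$|\langle v,q-q'\rangle|\le L|\varpi q-\varpi q'|$ for $q,q'\in\Lambda$ near $p$.
A real Lipschitz function on a subset extends with the same constant, so there is
an $L$-Lipschitz function $\ell$ such that $g(q)=\langle v,q\rangle-\ell(\varpi q)$
vanishes on $\Lambda$ near $p$. Every $\beta\in\partial g(p)$ satisfies
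$\{\theta,\beta\}=1$ and $|\beta|\le1+L$.

Let $0<\eps<1/(1+L)$. Near $p$, the restriction to $\Lambda$ of the linear function
$\theta$ is $\eps$-Lipschitz. Subtracting an $\eps$-Lipschitz extension from
$\theta$, we get a function $f$ vanishing on $\Lambda$ near $p$, with
$|\alpha-\theta|\le\eps$ for all $\alpha\in\partial f(p)$. Then
$\{\alpha,\beta\}>0$ for all $\alpha$ and $\beta$, a contradiction.

(iii) Let $\Gamma$ be the intersection of an open cone not containing $0$ with an
open ball centered at $0$. The set
$\Lambda_\Gamma=\{q\in\Lambda;\,(q+\Gamma)\cap\Lambda=\emptyset\}$ is closed. If
$C_q(\Lambda,\Lambda)\ne C_q(\Lambda)$, then $q$ lies on the boundary of
$\Lambda_\Gamma$ in $\Lambda$, for some $\Gamma$ in a fixed countable family. These
boundaries are closed and nowhere dense, and Baire's theorem applies.
\end{proof}

\section{Deformation of test functions}

In this section $X=\R^n$, $F\in D(\kk_X)$ and $\Lambda=\Ss_k(F)$. Distances are
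taken in $T^*X=\R^{2n}$. We begin with a truncated form of the non-characteristic
deformation lemma of \cite{KS,RS}, proved without induction on the degree.

\begin{lemma}\label{le:morse}
Let $\phi$, $\psi$ be $C^1$-functions with $\phi-\psi$ bounded above, and let
$\Sigma=\{\psi<0\le\phi\}$. Assume that the segments $[d\psi(x),d\phi(x)]$,
$x\in\Sigma$, are at distance at least $\eps>0$ from $\Lambda$. Then
$H^j_\Sigma(X;F)=0$ for $j\le k$.

If $\phi$ and $\psi$ are $C^2$, one may replace $\Lambda$ with the closure of the
set of points detected in degrees $\le k$ by $C^2$-functions.
\end{lemma}

\begin{proof}
Fix $j\le k$. Set $U=\{\psi<0\}$ and $M(u)=H^j_{U\cap\{u\ge0\}}(U;F)$. We must show
that $M(\phi)=0$.

(a) Let $u'_0\le u_0$ be $C^1$-functions whose difference has compact support.
Assume that the closure $K$ of $\{u_0'<0\le u_0\}$ lies in $U$, and that the
segments $[du'_0(x),du_0(x)]$, $x\in K$, are at distance $>\delta>0$ from
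$\Lambda$. We claim that $M(u'_0)\to M(u_0)$ is onto.

Suppose that $a_0\in M(u_0)$ does not lift. We construct inductively functions
$u'_{\nu-1}\le u'_\nu\le u_\nu\le u_{\nu-1}$ and a lift $a_\nu\in M(u_\nu)$ of
$a_{\nu-1}$ which does not lift to $M(u'_\nu)$. Using a partition of unity, write
$u_{\nu-1}-u'_{\nu-1}=w_1+\dots+w_r$, where $w_i\ge0$ has support of diameter
$\le2^{-\nu}$. Pass from $u_{\nu-1}$ to $u'_{\nu-1}$ by subtracting successively
$w_1/N,\dots,w_r/N$, and doing this $N$ times. Let $u_\nu$ be the last function of
this chain to which $a_{\nu-1}$ lifts, $a_\nu$ a lift, and $u'_\nu$ the next
function. We take $N$ so large that, in the $C^1$-norm, $u_\nu$ and $u'_\nu$ are
within $2^{-\nu}$ of each other and within $2^{-\nu}\delta$ of the segment
$[u'_{\nu-1},u_{\nu-1}]$.

Then $u_\nu$ and $u'_\nu$ converge in the $C^1$-norm to a function $u_\infty$
within $\delta$ of $[u'_0,u_0]$. By \eqref{eq:milnor}, some
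$a_\infty\in M(u_\infty)$ lifts all the $a_\nu$. The sets $\{u'_\nu<0\le u_\nu\}$
are non-empty and decreasing, and their closures shrink to a point $x\in K$. We have
$u_\infty(x)=0$ and $du_\infty(x)\notin\Lambda$. Hence $a_\infty$ vanishes on an open
neighborhood $V$ of $x$, and lifts to a class supported in
$\{u_\infty\ge0\}\setminus V$. For large $\nu$ this set is contained in
$\{u'_\nu\ge0\}$. So $a_\nu$ lifts to $M(u'_\nu)$, a contradiction.

(b) Let $\alpha$ be a smooth convex function with $\alpha(t)=0$ for $t\le1$ and
$\alpha(t)=t-2$ for $t\ge3$. Let $\rho$ be a smooth non-increasing function on
$[0,\infty)$, compactly supported and equal to $1$ near $0$. Set $\phi_0=\phi$ and
\[
\phi_\nu=\phi-\rho\bigl(|x|/(\nu R)\bigr)\,\nu^{-1}\alpha\bigl(\nu(\phi-\psi)\bigr)
\qquad(\nu\ge1).
\]
These functions decrease to $\min(\phi,\psi)$, so $\varprojlim M(\phi_\nu)=0$ by
\eqref{eq:milnor}. Since $\phi-\psi$ is bounded above, we can choose $R$ so that
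$d\phi_\nu$ is everywhere within $\eps/2$ of $[d\psi,d\phi]$, for all $\nu$. Where
$\phi_\nu\ne\phi$ one has $\psi\le\phi_\nu-1/\nu$, so the closure of
$\{\phi_\nu<0\le\phi\}$ lies in $\Sigma$. By (a), all the maps
$M(\phi_{\nu})\to M(\phi_{\nu-1})$ are onto. Therefore $M(\phi)=0$.

For the last assertion, use the $C^2$-norm in (a).
\end{proof}

For bounded $F$, the following facts are proved in \cite{KMS1}.

\begin{corollary}\label{co:cut}
\begin{enumerate}
\item If $p\notin\Lambda$, there is near $\pi(p)$ a morphism $F'\to F$ such that
$H^j(F')=0$ for $j\le k$ and $p$ is not in the microsupport of its cone.
\item The points detected in degrees $\le k$ by $C^2$-functions are dense in
$\Lambda$.
\item If $W$ is a vector space and $\tilde F$ is the inverse image of $F$ on
$X\times W$, then $\Ss_k(\tilde F)\subset\Lambda\times T^*_WW$.
\end{enumerate}
\end{corollary}

\begin{proof}
We construct $F'$ assuming only that no point near $p$ is detected in a degree
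$\le k$ by a $C^2$-function. This gives (i) and (ii). Then (iii) follows from (i)
and \cite[Proposition 5.4.5]{KS}.

If $p$ is in the zero section, the test function $0$ shows that $F'=F$ will do.
Otherwise take affine coordinates $(y,t)$ with $p=(0;dt)$, and constants
$0<e\ll a\ll1$. Let $\gamma=\{t\le-a|y|\}$, let $\phi_\gamma$ be the identity map
from $X$ to $X$ with the $\gamma$-topology, and set
$F'=\phi_\gamma^{-1}R\phi_{\gamma*}R\Gamma_{\{t\ge-e\}}F$. Near $0$ there is a
natural morphism $F'\to F$, and its cone has no microsupport at $p$ by
\cite[Proposition 5.2.3]{KS}. A point $x_0=(y_0,t_0)$ has a basis of $\gamma$-open
neighborhoods $\{\psi_r<0\}$, $r>0$, where
$\psi_r=t-t_0-2r+a\sqrt{|y-y_0|^2+r^2}$. Thus $H^j(F')_{x_0}$ is the inductive limit
of the groups $H^j_{\{\psi_r<0\le t+e\}}(X;F)$. For $|x_0|,r\le e$ and $j\le k$ they
vanish by Lemma \ref{le:morse}, all the segments concerned being close to $p$.
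\end{proof}

By a \emph{pair} we mean a couple $P=(\psi,\phi)$ of continuous functions with
$\psi\le\phi$. Pairs are ordered componentwise, and $P+c=(\psi+c,\phi+c)$. We call
$\Sigma(P)=\{\psi<0\le\phi\}$ the \emph{lens} of $P$, and set
\[
M^j(u)=H^j_{\{u\ge0\}}(X;F),\qquad L^j(P)=H^j_{\Sigma(P)}(X;F).
\]
Since $\kk_{\Sigma(P)}$ is the kernel of $\kk_{\{\phi\ge0\}}\to\kk_{\{\psi\ge0\}}$,
there is an exact sequence, covariant in $P$,
\begin{equation}\label{eq:long}
\cdots\to M^j(\psi)\to M^j(\phi)\to L^j(P)\to M^{j+1}(\psi)\to\cdots .
\end{equation}
The following functors of $P$ will be called \emph{admissible}: $L^j(P)$ for $j<k$,
and the kernel and the cokernel of $M^j(\psi)\to M^j(\phi)$ for $j\le k$.

By a \emph{path} we mean a family of functions $u_s(x)$, $0\le s\le s_1$, of class
$C^1$ in $(s,x)$ over each interval of a finite subdivision, such that
$\partial_su_s$ is bounded and $|du_s-du_{s'}|\le C|s-s'|$ for some constant $C$. A
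point $x$ is \emph{$\eps$-critical} for $u$ if $\dist(du(x),\Lambda)<\eps$. A path
is \emph{increasing} (resp.\ \emph{decreasing}) \emph{on $\Lambda$} if, for some
$\eps>0$, one has $\partial_su_s\ge0$ (resp.\ $\le0$) at all the $\eps$-critical
points of $u_s$.

\begin{proposition}\label{pr:deform}
Let $T$ be admissible and let $P_s\le Q_s$ be pairs, $0\le s\le s_1$. Assume that the
components of $P_s$ are paths increasing on $\Lambda$, and those of $Q_s$ paths
decreasing on $\Lambda$. If $T(P_0)\to T(Q_0)$ is non-zero, so is
$T(P_{s_1})\to T(Q_{s_1})$.
\end{proposition}

\begin{proof}
It suffices to pass from $s$ to $s'>s$ when $C(s'-s)\le\eps/2$. Let $u$ be a
component of $P$. If $u_{s'}(x)<0\le u_s(x)$, then $\partial_\sigma u_\sigma(x)<0$ for
some $\sigma\in[s,s']$. So $x$ is not $\eps$-critical for $u_\sigma$, and
$[du_{s'}(x),du_s(x)]$ is at distance at least $\eps/2$ from $\Lambda$. By Lemma
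\ref{le:morse}, $M^j(\min(u_s,u_{s'}))\to M^j(u_s)$ is bijective for $j\le k$.

Set $P^-=\min(P_s,P_{s'})$ and $Q^+=\max(Q_s,Q_{s'})$. By \eqref{eq:long},
$T(P^-)\to T(P_s)$ is bijective. In the same way $T(Q_s)\to T(Q^+)$ is bijective.
Hence $T(P^-)\to T(Q^+)$ is non-zero, and this map factors through
$T(P_{s'})\to T(Q_{s'})$.
\end{proof}

\begin{lemma}\label{le:persist}
Let $\phi\in C^1(X)$ detect $d\phi(x)$ in degree $j$. Let $b\ge0$ be a smooth
function with $b(x)>0$ and sufficiently small support, and let $P=(\phi-b,\phi)$.
Then $L^i(P+c)\to L^i(P+c')$ is non-zero for some $i\le j$ and some $c<c'$.
\end{lemma}

\begin{proof}
The lens $\Sigma(P)$ is a small open neighborhood of $x$ in $\{\phi\ge0\}$, so
$L^j(P)\ne0$. Apply \eqref{eq:milnor} to
$\kk_{\Sigma(P)}=\varinjlim\kk_{\Sigma(P+1/\nu)}$, and recall that $\varprojlim$ and
$\varprojlim^1$ vanish on a system with zero transition maps.
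\end{proof}

\begin{lemma}\label{le:stab}
Let $\iota\colon\R^l\to X$ be linear and let $\tilde F$ be the inverse image of $F$ on
$X\times\R^l\times\R^l$. For a function $u$ on $X$, set
$\tilde u(x,y,\eta)=u(x+\iota y)-\langle y,\eta\rangle$. Then
$L^{j+l}(\tilde P)\simeq L^j(P)$ functorially in $P$, the first group being computed
with $\tilde F$.
\end{lemma}

\begin{proof}
For $y\neq0$, the fiber of $\Sigma(\tilde P)$ over $(x,y)$ is empty or a half-open
slab, so it has no compactly supported cohomology. The part $y=0$ is
$\Sigma(P)\times\{0\}\times\R^l$. If $\pr$ is the projection to $X$, restriction to
this part thus gives $R\pr_!\kk_{\Sigma(\tilde P)}\simeq\kk_{\Sigma(P)}[-l]$. We
conclude by adjunction, since $\pr^!F\simeq\tilde F[2l]$.
\end{proof}

\section{Involutivity of truncated microsupports}

\begin{theorem}[Lipschitz involutivity]\label{th:main}
Let $F\in D(\kk_X)$, $k\in\Z$, $\Lambda=\Ss_k(F)$ and $p\in\Lambda$.
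\begin{enumerate}
\item The set $\Lambda$ is Lipschitz involutive at $p$.
\item If $p\notin\Ss_j(F)$ for some $j$, in particular if $F$ is bounded below, then
$C_p(\Lambda,\Lambda)$ contains a Lagrangian plane.
\end{enumerate}
\end{theorem}

\begin{proof}
The question is local, so let $X=\R^n$.

\medskip\noindent
(ii) Let $j\le k$ be the least integer with $p\in\Ss_j(F)$. Since
$\Ss_j(F)\subset\Lambda$, we may assume $j=k$. By Corollary \ref{co:cut} (i), we may
also assume $H^i(F)=0$ for $i<k$. Then
$H^k_{\{\phi\ge0\}}(F)\simeq\Gamma_{\{\phi\ge0\}}(H^k(F))$. Hence $\Lambda$ is the
closure of the union of the sets $N^*_0(\supp s)$, where $s$ runs over the local
sections of $H^k(F)$. By Proposition \ref{pr:alex}, $p$ is a limit of points
$q_\nu\in\Lambda$ such that $C_{q_\nu}(\Lambda)$ contains a Lagrangian plane. A
subsequence of these planes converges, and its limit lies in $C_p(\Lambda,\Lambda)$.

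\medskip\noindent
(i) By (ii) and Proposition \ref{pr:cones} (i), we may assume that $p\in\Ss_j(F)$ for
all $j$. Suppose that the conclusion fails for $f$ and $g$.

\smallskip
(a) \emph{Normalization.} The brackets $\{\alpha,\beta\}$ form a compact interval not
containing $0$. After multiplying $f$ and $g$ by non-zero constants, we find
$0<r\le1/4$, $a>0$ and compact convex subsets $A$, $B$ of the unit ball with the
following properties: $\{\alpha,\beta\}\ge a$ on $A\times B$, and on the ball
$B_{4r}(p)$ the functions $f$, $g$ vanish on $\Lambda$ and satisfy $df\in A$,
$dg\in B$ almost everywhere. Extend them from this ball to $1$-Lipschitz functions on
$T^*X$ bounded by $1$.

Fix an integer $N$ with $a\sqrt N>8$ and set $m=N+1$. For a number $0<\eps<r$ to be
chosen last, let $f_1=\dots=f_N$ be the mollification of $f$ at scale $\eps$, and
$f_m$ that of $g$. These functions are smooth, $1$-Lipschitz, bounded by $1$, and
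within $\eps$ of $f$ (resp.\ $g$). On $B_{3r}(p)$ their differentials lie in $A$
(resp.\ $B$).

Choose $\phi\in C^1(X)$ detecting a point of $B_r(p)$ in a degree $<k-mn$. Take
$P=(\phi-b,\phi)$ as in Lemma \ref{le:persist}, with $b$ so small that $d\phi$ and
$d(\phi-b)$ map some open set $V\supset\supp b$ into $B_r(p)$. There are $j<k-mn$ and
$c_1<c_2$ such that
\begin{equation}\label{eq:nonzero}
L^j(P+c)\to L^j(P+c_2)\quad\mbox{is non-zero}
\end{equation}
for $c=c_1$. We shall find $\delta>0$ such that, whenever \eqref{eq:nonzero} holds for
some $c\le c_1$, it holds for $c-\delta$. This is absurd, since $\Sigma(P+c)$ is empty
for $c\ll0$.

\smallskip
(b) \emph{A path of pairs.} Let $h>0$ be small. Let $\lambda(s)\in\R^m$,
$0\le s\le s_1$, be the loop based at $0$ which runs through the four stages below,
moving one coordinate at a time with unit speed. Define $\mu(s)$ by $\mu(0)=0$ and the
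indicated derivatives.
\[
\begin{array}{lll}
1.&\mbox{raise $\lambda_N,\dots,\lambda_1$ in turn to $h$,}&\mu'=2h;\\
2.&\mbox{raise $\lambda_m$ to $\sqrt N h$,}&\mu'=(2\sqrt N-aN)h;\\
3.&\mbox{lower $\lambda_1,\dots,\lambda_N$ in turn to $0$,}&\mu'=2h;\\
4.&\mbox{lower $\lambda_m$ to $0$,}&\mu'=2\sqrt N h.
\end{array}
\]
Then $s_1=O(h)$ and $\mu(s_1)=-\delta$, where $\delta=(a\sqrt N-8)Nh^2>0$.

Apply Lemma \ref{le:stab} with $l=mn$ and $\iota(y_1,\dots,y_m)=\sum y_i$. Use as
Euclidean coordinates $x_i=x+y_1+\dots+y_i$ ($0\le i\le m$) and
$\eta=(\xi_1,\dots,\xi_m)$. Choose a smooth $\kappa\colon X\to[0,1]$ which is $0$ on
$\supp b$ and $1$ outside a compact subset of $V$. For each component $u$ of $P$, set
\begin{align*}
u_s={}&u(x_m)+c+\sum_{i=1}^m\langle x_{i-1}-x_i,\xi_i\rangle\\
&+\sum_{i=1}^m\lambda_i(s)f_i(x_i;\xi_i)+2s\kappa(x_m)+\mu(s).
\end{align*}
These two paths form a pair $P_s$, with $P_0=\tilde P+c$. The second line is uniformly
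$O(h)$. So for $h$ small, independently of $c\le c_1$, we have $P_s\le\tilde P+c_2$.
Since $\kappa(x_m)=0$ wherever the two components differ, the pairs
$\tilde P+c-\delta\le P_{s_1}$ have the same lens, and $L^{j+mn}$ identifies them.

We check below that $u_s$ is increasing on $\Ss_k(\tilde F)$. As $j+mn<k$, Proposition
\ref{pr:deform} with $Q_s=\tilde P+c_2$ and Lemma \ref{le:stab} will then give
\eqref{eq:nonzero} for $c-\delta$.

\smallskip
(c) \emph{Monotonicity.} Set $w_i=(x_i;\xi_i)$. While $\lambda_i$ is moving,
\[
\partial_su_s=\pm f_i(w_i)+2\kappa(x_m)+\mu'.
\]
For $h$ small, $|\mu'|\le1$, so this is non-negative if $x_m\notin V$. Consider an
$\eps$-critical point with $x_m\in V$. Set $\xi_{m+1}=d(u+2s\kappa)(x_m)$ and
$z_i=(x_i;\xi_{i+1})$ for $0\le i\le m$. We have $\partial_{x_0}u_s=\xi_1$ and, for
$i\ge1$,
\begin{align*}
\partial_{\xi_i}u_s&=x_{i-1}-x_i+\lambda_i\partial_\xi f_i(w_i),\\
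\partial_{x_i}u_s&=\xi_{i+1}-\xi_i+\lambda_i\partial_xf_i(w_i).
\end{align*}
By Corollary \ref{co:cut} (iii), it follows that $\dist(z_0,\Lambda)<\eps$ and
\[
z_i-z_{i-1}=\lambda_iH_{f_i}(w_i)+O(\eps),\qquad
|w_i-z_{i-1}|\le\lambda_i+O(\eps).
\]
Here and below, the constants in $O(\eps)$ depend only on $N$. Since $z_m$ is within
$O(h)$ of $B_r(p)$, all the $z_i$ and $w_i$ lie in $B_{2r}(p)$ when $h$ and $\eps$ are
small. In particular $f_i(z_0)=O(\eps)$.

In stages 1, 3 and 4, the coordinates $\lambda_1,\dots,\lambda_{i-1}$ vanish while
$\lambda_i$ moves. Hence $z_{i-1}=z_0+O(\eps)$ and $|f_i(w_i)|\le\lambda_i+O(\eps)$.

In stage 2, the convexity of $A$ gives $z_N-z_0=NhH(\alpha)+O(\eps)$ with
$\alpha\in A$. Also $f_m(z_N)-f_m(z_0)=\langle z_N-z_0,\beta\rangle$ with $\beta\in B$.
Therefore $f_m(w_m)\ge(aN-\sqrt N)h-O(\eps)$.

In all four stages we obtain $\partial_su_s\ge h-O(\eps)$, which is positive for
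$\eps\ll h$.
\end{proof}

Combining the theorem with Proposition \ref{pr:cones} (ii) and (iii) gives the
following.

\begin{corollary}\label{co:generic}
Let $F\in D(\kk_X)$ and $\Lambda=\Ss_k(F)$. Then
$C_p(\Lambda,\Lambda)^\perp\subset C_p(\Lambda,\Lambda)$ for every $p\in\Lambda$, and
$\Lambda$ is involutive at every point of a dense $G_\delta$ subset.
\end{corollary}

\begin{remark}
The points where involutivity fails may be dense too. For a finite set $I$ of positive
integers, let $x_I=-\sum_{i\in I}1/i$, $y_I=\sum_{i\in I}4^{-i}$ and
$Z_I=(-\infty,x_I)\times\{y_I\}\subset\R^2$. Let $Z$ be the closure of $\bigcup Z_I$ and
$F=\bigoplus\kk_{Z_I}$. Sections of $F$ are locally finite sums, so
\[
\Lambda=\Ss_0(F)=\{(x,y;0,\eta);\,(x,y)\in Z\}.
\]
If $y_J$ is close enough to $y_I$, then $J\supset I$ and $x_J\le x_I$. So at a point
$p\in\Lambda$ over $(x_I,y_I)$, the vector $H(d\xi)=\partial/\partial x$ lies in
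$C_p(\Lambda,\Lambda)^\perp$ but not in $C_p(\Lambda)$. The points $(x_I,y_I)$ are dense
in $Z$ because the harmonic series diverges.
\end{remark}

\section{Propagation along bicharacteristics}

\begin{theorem}[Propagation]\label{th:prop}
Let $F\in D(\kk_X)$ and let $f$ be a $C^{1,1}$-function near $p\in T^*X$ which vanishes
on $\Ss_k(F)$. Assume one of the following conditions:
\begin{enumerate}
\item $p$ is detected in a degree $\le k$ by a $C^2$-function;
\item $p\in\Ss_{k-n}(F)$.
\end{enumerate}
Then the integral curve of $H_f$ through $p$ stays in $\Ss_k(F)$ for small positive and
negative times.
\end{theorem}

We let the test functions evolve by the Hamilton--Jacobi equation, a familiar device in
the theory of viscosity solutions. In the next lemma, $X=\R^n$ and $f$ is a compactly
supported $C^{1,1}$-function vanishing on $\Lambda=\Ss_k(F)$, with Hamiltonian flow
$\Phi^s$. We denote by $W$ a Euclidean space, and the functors refer to the inverse
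image of $F$ on $X\times W$.

\begin{lemma}\label{le:hj}
Let $P=(\psi,\phi)$ be a pair of $C^2$-functions on $X\times W$ with bounded difference.
Assume that their Hessians are bounded by $K'$, and their Hessians in the variable
$x\in X$ by $K$. Assume that $T(P+c)\to T(P+c')$ is non-zero for some admissible $T$
and some $c<c'$. Then, for $0<s\le s_0$,
\[
\inf_{e\in\supp(\phi-\psi)}
\dist\bigl((\Phi^s\times\id)(d\phi(e)),\,\Lambda\times T^*_WW\bigr)
\le C\sup|d\phi-d\psi| .
\]
Here $s_0>0$ depends only on $K$ and on a bound for the $C^{1,1}$-norm of $f$, and $C$
depends only on these data and $K'$.
\end{lemma}

\begin{proof}
Let $u$ be $\phi$ or $\psi$. Choose $s_0$ so that, for $s\le s_0$, the map
$x\mapsto\pi\Phi^s(x;d_xu(x,w))-x$ is $\frac12$-Lipschitz. The method of characteristics
gives a $C^1$ solution of
\[
\partial_su_s+f(x;d_xu_s)=0,\qquad u_0=u,
\]
such that the graph of $du_s$ is the image of that of $du$ under $\Phi^s\times\id$.
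Moreover $\psi_s\le\phi_s$, because the difference solves a linear transport equation.
(These facts are classical for smooth $f$, and follow for $f\in C^{1,1}$ by
mollification, all bounds being uniform.) The maps $du_s$ are uniformly Lipschitz and
$H_f$ is bounded. Hence $u_s$ is a path, and
$|d\phi_s-d\psi_s|\le C\sup|d\phi-d\psi|$.

Write $P_s=(\psi_s,\phi_s)$, fix $s_1\in(0,s_0]$ and set $\delta=(c'-c)/(2s_1)$. At
$\eps$-critical points one has $\partial_su_s=O(\eps)$, by Corollary \ref{co:cut} (iii).
So Proposition \ref{pr:deform} applies to $P_s+c+\delta s\le P_s+c'-\delta s$, and shows
that $T(P_{s_1}+(c+c')/2)\ne0$. By \eqref{eq:long} and Lemma \ref{le:morse}, the segments
$[d\psi_{s_1},d\phi_{s_1}]$ over the set $\{\psi_{s_1}<\phi_{s_1}\}$ come arbitrarily
close to $\Lambda\times T^*_WW$. Finally, $\psi_s=\phi_s$ along the characteristics issued
from points outside $\supp(\phi-\psi)$. The inequality follows.
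\end{proof}

\begin{proof}[Proof of Theorem \ref{th:prop}]
Let $X=\R^n$. Since $f$ can be replaced with $-f$, we only consider positive times.
Below, $b\ge0$ is a smooth function, positive at the base point of the detected
covector, and $P=(\psi,\phi)=(\phi-b,\phi)$. We shall let $b$ tend to $0$ in the
$C^2$-norm, with support shrinking to that point.

\medskip\noindent
(i) Let $\phi$ detect $p$ in degree $j\le k$. We may take $\phi$ to be $C^2$ with compact
support. Some class in $H^j_{\{\phi\ge0\}}(V;F)$, with $V$ an open neighborhood of
$\pi(p)$, has a non-zero germ at $\pi(p)$. Replace $F$ with $R\Gamma_VF$, which changes
nothing over $V$, and multiply $f$ by a cut-off function equal to $1$ near $p$ with
small support. The class now belongs to $M^j(\phi)$. It does not lift to $M^j(\psi)$,
because $\psi(\pi(p))<0$.

Consider the morphisms of projective systems $M^i(\psi+1/\nu)\to M^i(\phi+1/\nu)$ for
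$i=j-1,j$. If their kernels and cokernels had zero transition maps, then
$M^j(\psi)\to M^j(\phi)$ would be bijective by \eqref{eq:milnor}. Hence Lemma
\ref{le:hj} applies with $W=0$, with $s_0$ and $C$ independent of $b$. In the limit we
get $\Phi^s(p)\in\Lambda$ for $0<s\le s_0$.

\medskip\noindent
(ii) Cut off $f$ near $p$, and let $s_0$ correspond to $K=1$. It suffices to show that
$\Phi^s(q)\in\Lambda$ for $0<s\le s_0$ and for some points $q$ arbitrarily close to $p$.

If $p$ is in the zero section, it is a limit of points $q$ detected by $\phi=0$ in
degrees $\le k-n$; otherwise $F$ would be concentrated in degrees $>k-n$ near $\pi(p)$.
Apply Lemma \ref{le:persist}, and then Lemma \ref{le:hj} with $W=0$.

If $p$ is not in the zero section, take coordinates $x=(y,t)$ with $p=(0;dt)$. By
Corollary \ref{co:cut} (ii) and the implicit function theorem, $p$ is a limit of points
$q$ detected in degrees $\le k-n$ by functions $\phi=t-g(y)$, where $g$ is $C^2$ with
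compact support. Apply Lemma \ref{le:stab} to the inclusion of $\{t=0\}$, so that
$l=n-1$. In suitable coordinates $(x,w)$, with $w=(y_1,\eta)$, we have
\[
\tilde\phi=t-g(y_1)+\langle y-y_1,\eta\rangle,\qquad
\tilde\psi=\tilde\phi-b(y_1,t).
\]
By Lemmas \ref{le:persist} and \ref{le:stab}, the hypothesis of Lemma \ref{le:hj} holds
for $\tilde P$ with $T=L^i$, for some $i\le k-1$. Since $\tilde\phi$ is affine in $x$, we
can take $K=1$, whatever $g$ is. As $b$ tends to $0$, we obtain points with
$(y_1,t)\in\supp b$ at which
\[
d_w\tilde\phi=(-dg(y_1)-\eta,\;y-y_1)\quad\mbox{and}\quad
\dist\bigl(\Phi^s(y,t;\eta,1),\Lambda\bigr)
\]
tend to $0$. Then $(y,t;\eta,1)$ tends to $q$, and $\Phi^s(q)\in\Lambda$.
\end{proof}

\begin{corollary}
If $\Ss_k(F)$ is contained in a $C^\infty$ involutive submanifold, it is the closure of a
union of open subsets of bicharacteristic leaves. In particular, if it is contained in a
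Lagrangian submanifold, it is the closure of an open subset of this submanifold.
\end{corollary}

\begin{proof}
By Corollary \ref{co:cut} (ii), the points $p$ satisfying condition (i) of the theorem are
dense. Let $f_1,\dots,f_r$ be local equations of the submanifold at such a point. The
proof above gives the same time interval for all the functions $\sum a_if_i$ with
$|a|\le1$, and the corresponding curves fill a neighborhood of $p$ in its leaf.
\end{proof}

This excludes, for instance, Cantor subsets of the zero section of $T^*\R$, which satisfy
the conclusion of the theorem of \cite{KMS2}.

\section{Counterexamples}

We use the standard description of the sheaf of a generating function. Let $S(y,v)$ be a
$C^1$-function on $\R^{n-1}\times\R^m$, let $D\subset\R^m$ be a closed ball, and let $F_S$
be the direct image of $\kk_{\{t\ge S,\ v\in D\}}$ under $(y,t,v)\mapsto(y,t)$. By
\cite[Propositions 5.3.3, 5.4.4 and 5.4.14]{KS}, every point $(y,t;\eta,\tau)$ of
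$\Ss(F_S)$ with $\tau=1$ has the form
\[
(y,S(y,v);-d_yS(y,v),1),
\]
where $v$ is a critical point of $S(y,\cdot)$ in the interior of $D$ or of its restriction
to $\partial D$. Suppose that only one $v$ gives this point, that it is interior, that $S$
is smooth there, and that $\partial_v^2S$ is non-degenerate of index $i$. Then, by the Morse
lemma with parameters and \cite[Proposition 6.6.1]{KS}, $F_S$ is microlocally the constant
sheaf on a hypersurface, placed in degree $i$. So the point lies in
$\Ss_i(F_S)\setminus\Ss_{i-1}(F_S)$.

In coordinates $(y,t)$ or $(x,y,t)$, we write $p=(0;dt)$.

\begin{example}[The loss $n$ is optimal]
For $n=1$, take the example $F=\kk_{(0,\infty)}$ of \cite{KMS2}, with $f=\xi$ and the point
$(0;0)$. Let $n\ge2$ and let $D$ be the unit ball of $\R^{n-1}$. Choose a smooth $G\ge0$,
supported in $\{v_1\ge0,\ |v|<1\}$, with non-degenerate local maxima accumulating at $0$.
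Set $S_0=-\langle y,v\rangle$ and $S_1=S_0-G(v)$, and let $F$ be the direct image of
$\kk_{\{S_1\le t<S_0\}}$. There is a distinguished triangle
$F\to F_{S_1}\to F_{S_0}\xrightarrow{+1}$. Here $\eta=\tau v$, so $\partial D$ does not
contribute near $p$, and $\Ss(F)\subset\{\eta_1\ge0\}$ near $p$.

The sheaf $F_{S_0}=\kk_{\{t\ge-|y|\}}$ is the quotient of $\kk_X$ by the constant sheaf on
an open convex cone, and is isomorphic to $\kk_{\{0\}}[1-n]$ microlocally at $p$. Hence,
near $p$,
\[
\Ss_0(F)=\Ss_0(F_{S_1}),\qquad\Ss_{n-1}(F)\subset\Ss(F_{S_1}).
\]
The local maxima of $G$ give points of $\Ss_0(F_{S_1})$ tending to $p$, so
$p\in\Ss_0(F)$. The smooth function $f=y_1+\partial_1G(\eta/\tau)$ vanishes on
$\Ss_{n-1}(F)$ near $p$, and $H_f(p)=-\partial/\partial\eta_1$ since $G$ is flat at $0$. Its
integral curve through $p$ therefore leaves $\Ss(F)$ at once.
\end{example}

\begin{example}[No finite loss restores involutivity]
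Let $N\ge1$ and $\alpha<1$. We construct a bounded complex $F$ near $0\in\R^3$, an integer
$k$ and a $C^{1,\alpha}$-function $f$ vanishing on $\Ss(F)$ near $p$, such that
\[
p\in\Ss_{k-N}(F),\qquad -H_f(p)\notin C_p(\Ss_k(F)).
\]
In particular $\Ss_k(F)$ is not involutive at $p$.

Let $L\subset T^*\R=\R^2$ be the image of the zero section under the Hamiltonian
diffeomorphism which rotates the circle of radius $\rho$ by an angle $\vartheta(\rho)$,
where $\vartheta=\pm(N+1)\pi$ near $0$ and $\vartheta=0$ for large $\rho$. Compactify $\R$
to a circle, with coordinate $1/y$ at infinity. By Sikorav's theorem \cite{Si}, $L$ has a
generating function $S(y,v)=Q(v)+\sigma(y,v)$, where $Q=|v'|^2-|v''|^2$ and $\sigma$ is
smooth with compact support in $S^1\times\R^m$. That is,
$(y,v)\mapsto(y,\partial_yS)$ is a diffeomorphism from the transversally cut out manifold
$\{d_vS=0\}$ to $L$.

Let $k+1$ be the index of $Q$, which is also the index of $\partial_v^2S$ at the far ends of
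$L$. Along $L$ this index changes by the Maslov index, and the tangent of $L$ turns by
$\pm(N+1)\pi$ between infinity and the origin. We choose the sign so that the index at the
origin is $k-N$.

Fix an integer $M\ge2$ with $1-1/M\ge\alpha$, and write $r=x^M$ and $r'=Mx^{M-1}$. Set
\[
\hat S(x,y,v)=r^2S(y/r,v/r)\ \mbox{ for $0<x<1$,}\qquad
\hat S(x,y,v)=Q(v)\ \mbox{ for $x\le0$.}
\]
This function is $C^1$, since $\sigma$, $d\sigma$, $y\partial_y\sigma$ and
$v\cdot\partial_v\sigma$ are bounded. Let $F=F_{\hat S}$, with $D$ of large radius $R$. The
boundary of $D$ contributes only at $|t|=R^2$. The origin of $L$ gives points of
$\Ss_{k-N}(F)$ which tend to $p$ as $x\downarrow0$. For $x<0$ the only critical point has
index $k+1$, so $\Ss_k(F)\subset\{x\ge0\}$ near $p$.

The function $2S-y\partial_yS$ on $L$ is constant outside a compact set. Extend it to a smooth
function $h$ on $\R^2$ with the same property. For $z\in\R^2$, set $e(x,z)=rr'h(z/r)$ if $x>0$
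and $e(x,z)=0$ otherwise. For $x>0$, the first derivatives of $e$ are $O(x^{M-1})$ and the
second ones are $O(1/x)$, so $e$ is of class $C^{1,1-1/M}$. Where $d_v\hat S=0$ one has
$\partial_x\hat S=e(x,y,\partial_y\hat S)$. Thus
\[
f=\xi/\tau+e(x,y,-\eta/\tau)
\]
vanishes on $\Ss(F)$ near $p$, and $H_f(p)=\partial/\partial x$, as required.
\end{example}

\begin{example}[$C^1$ test functions do not suffice]
Let $u(x,y)=\min_v(v^4/4-xv^2/2+yv)$ and $F=\kk_{\{t\ge u\}}$. The set $\{t\ge u\}$ is a union
of half-spaces with conormals $(v^2/2,-v,1)$, so $f=2\xi\tau-\eta^2$ vanishes on $\Ss_0(F)$.
The $C^1$-function $t+x^2+|y|^{4/3}$ detects $p$ in degree $0$. The integral curve of $H_f$
through $p$ is $(2s,0,0;dt)$. For $s>0$ it lies outside $\Ss(F)$, since $u(2s,0)<0$. Hence
$C^2$ cannot be replaced with $C^1$ in Theorem \ref{th:prop} (i).
\end{example}

\begin{thebibliography}{99}

\bibitem{Cha} M.~Chaperon, \emph{Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les
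syst\`emes hamiltoniens}, C. R. Acad. Sci. Paris {\bf 298} (1984).

\bibitem{Cho} G.~Choquet, \emph{Convergences}, Ann. Univ. Grenoble {\bf 23} (1947--48).

\bibitem{Cl} F.~H.~Clarke, \emph{Optimization and nonsmooth analysis}, Wiley, 1983.

\bibitem{DIL} D.~Drusvyatskiy, A.~D.~Ioffe and A.~S.~Lewis, \emph{The dimension of
semialgebraic subdifferential graphs}, Nonlinear Anal. {\bf 75} (2012).

\bibitem{G} S.~Guillermou, \emph{Sheaves and symplectic geometry of cotangent bundles},
arXiv:1905.07341.

\bibitem{GV} S.~Guillermou and C.~Viterbo, \emph{The singular support of sheaves is
$\gamma$-coisotropic}, arXiv:2203.12977.

\bibitem{HLW} D.~Hug, G.~Last and W.~Weil, \emph{A local Steiner-type formula for general
closed sets and applications}, Math. Z. {\bf 246} (2004).

\bibitem{KMS1} M.~Kashiwara, T.~Monteiro Fernandes and P.~Schapira, \emph{Truncated
microsupport and holomorphic solutions of D-modules}, arXiv:math/0203091.

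\bibitem{KMS2} M.~Kashiwara, T.~Monteiro Fernandes and P.~Schapira, \emph{Involutivity of
truncated microsupports}, arXiv:math/0205200.

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren
{\bf 292}, Springer, 1990.

\bibitem{MM} A.~R.~Martins and T.~Monteiro Fernandes, \emph{Truncated microsupport and
hyperbolic inequalities}, arXiv:math/0506436.

\bibitem{RS} M.~Robalo and P.~Schapira, \emph{A lemma for microlocal sheaf theory in the
$\infty$-categorical setting}, arXiv:1611.06789.

\bibitem{Si} J.-C.~Sikorav, \emph{Probl\`emes d'intersections et de points fixes en
g\'eom\'etrie hamiltonienne}, Comment. Math. Helv. {\bf 62} (1987).

\bibitem{T} D.~Tamarkin, \emph{Microlocal condition for non-displaceability},
arXiv:0809.1584.

\bibitem{Vil} C.~Villani, \emph{Optimal transport, old and new}, Grundlehren {\bf 338},
Springer, 2009.

\bibitem{V} C.~Viterbo, \emph{On the supports in the Humili\`ere completion and
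$\gamma$-coisotropic sets}, arXiv:2204.04133.

\end{thebibliography}

\end{document}
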